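\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\newtheorem*{keylemma}{Key Lemma}

\newcommand{\I}{\mathbb I}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\renewcommand{\L}{\mathcal L}
\newcommand{\cc}{\mathbf c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Rigidity for unbounded combinatorics]{Rigidity of the Cantor attractors of multimodal maps with unbounded combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two real-analytic infinitely renormalizable multimodal maps with the same, possibly unbounded, combinatorics. We prove that their Cantor attractors are $C^1$ conjugate whenever the scaling factors are bounded, however fast the renormalization periods grow. For arbitrary combinatorics the conjugacy is H\"older with every exponent less than one, so the Hausdorff dimension of the attractor is a combinatorial invariant. For generic combinatorics it need not be bi-Lipschitz.
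\end{abstract}

\maketitle

\section{Introduction}

Renormalization entered one-dimensional dynamics to explain a geometric observation. Feigenbaum \cite{F} and Coullet--Tresser \cite{CT} noticed that the attractors of different period doubling maps look the same at small scales. For unimodal maps with bounded combinatorics this is now a theorem. By the work of Sullivan \cite{Su} and McMullen \cite{M}, two analytic maps with the same combinatorics are $C^{1+\alpha}$ conjugate on their attractors, and de Melo and Pinto \cite{MP} treated smooth maps. For unbounded combinatorics, Lyubich \cite{L} and Avila--Lyubich \cite{AL} proved that renormalization still converges exponentially fast. This does not settle the geometric question, because one renormalization step can now create arbitrarily many intervals. For critical circle maps that gap has been closed. De Faria and de Melo \cite{FM} obtained $C^{1+\alpha}$ rigidity from exponential convergence for almost every rotation number. Khanin and Teplinsky \cite{KT} obtained $C^1$ rigidity for every irrational rotation number, and Avila \cite{A} showed that $C^1$ cannot be improved in general.

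Smania \cite{Sm1,Sm2} extended the bounded theory to multimodal maps. Let $\I=[-1,1]$. In this paper a \emph{map of type $N$} is a composition $f=f_{N-1}\circ\dots\circ f_0$ of even real-analytic unimodal maps $f_j:\I\to\I$, where $f_j(\pm1)=-1$ and $f_j$ has a non-degenerate maximum $f_j(0)\ge0$. Its \emph{extended map} is
\[
F(x,j)=(f_j(x),j+1),\qquad (x,j)\in\I\times\mathbb Z/N\mathbb Z,
\]
with critical points $\cc_j=(0,j)$. Renormalization and its combinatorics are defined as in \cite{Sm2,W}. Wang \cite{W} constructed the full renormalization horseshoe for these maps and proved exponential convergence for all combinatorics.

Let $f$ be infinitely renormalizable, with periods $p_0=1,p_1,p_2,\dots$. The $n$-th renormalization gives a cycle $\K_n$ of $Np_n$ intervals of $F$, and these cycles shrink to a Cantor set $\Lambda$ containing all the critical points. The part of $\Lambda$ in $\I\times\{0\}$ is the \emph{attractor} of $f$. For $x\in\Lambda$, let $K_n(x)$ be the interval of $\K_n$ containing $x$. The \emph{relative periods} and the \emph{scaling factors} of $f$ are
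\[
a_n=\frac{p_{n+1}}{p_n},\qquad
\rho_n=\min_j\frac{|K_{n+1}(\cc_j)|}{|K_n(\cc_j)|}.
\]
If $\tilde f$ has the same combinatorics as $f$, there is an order preserving conjugacy $h:\Lambda\to\tilde\Lambda$ which matches the critical points. Our main result is the following.

\begin{TA}
Let $f$ and $\tilde f$ be infinitely renormalizable maps of type $N$ with the same combinatorics. The conjugacy between their attractors extends to a $C^1$ diffeomorphism of $\I$ in each of the following cases:
\begin{enumerate}
\item $\inf_n\rho_n>0$;
\item $\log a_n=o(n)$.
\end{enumerate}
If $a_0+\dots+a_n=O(n)$, the diffeomorphism can be chosen $C^{1+\alpha}$ for some $\alpha>0$.
\end{TA}

The main case is (1), which puts no restriction on the periods. It is the counterpart for interval maps of the theorem of Khanin and Teplinsky. For $N=1$ it covers the essentially bounded combinatorics studied in \cite{LY,H}, and to our knowledge it is new even there.

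The proof has two parts. First we show that $h$ is asymptotically conformal near $\Lambda$. This follows from exponential convergence, and it already gives a result for all combinatorics.

\begin{TB}
For any two infinitely renormalizable maps of type $N$ with the same combinatorics, $h$ and $h^{-1}$ are H\"older continuous with every exponent less than one. In particular, the Hausdorff, packing and box dimensions of the attractor depend only on the combinatorics.
\end{TB}

The second part concerns almost parabolic passages. For large $n$ the map $h$ extends to a conjugacy on the intervals of $\K_n$. For a subinterval $S$ of one of them, put
\[
D(S)=\log\frac{|h(S)|}{|S|}.
\]
If $S\subset K\in\K_n$, asymptotic conformality bounds $|D(S)-D(K)|$ by an exponentially small multiple of $1+\log(|K|/|S|)$. A passage of length $L$ creates intervals of relative length $L^{-2}$. Under hypothesis (1) the number $L$ is arbitrary, and passages associated with different critical points may be nested in one another. So the logarithm has to be removed.

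\begin{keylemma}
Let $f$ and $\tilde f$ be as in Theorem~A. There is $\theta\in(0,1)$ such that for every $\rho>0$ there is $C>0$ with the following property. If $n$ is large and $\rho_n\ge\rho$, then
\[
|D(S)-D(K)|\le C\theta^n
\]
for every $K\in\K_n$ and every interval $S\subset K$ which contains an interval of $\K_{n+1}$.
\end{keylemma}

We follow the principal nest around a given point of $\Lambda$, rather than around a critical point, and so treat the nested passages one at a time. Within a passage we use a discrete maximum principle. The real bounds we need are due to van Strien--Vargas \cite{SV} and Shen \cite{Sh}. The idea of carrying a collar free of postcritical points through a bounded number of cascades comes from \cite{Sh,W}.

In contrast with circle maps, some hypothesis is necessary in Theorem~A. Let $\Sigma$ be the countable set of primitive combinatorics, and give $\Sigma^{\mathbb N}$ the product topology.

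\begin{TC}
For every $\omega$ in a residual subset of $\Sigma^{\mathbb N}$, there are two maps of type $N$ with combinatorics $\omega$ for which the conjugacy between the attractors is not bi-Lipschitz.
\end{TC}

A failure of rigidity for the non-renormalizable Fibonacci maps was found by Lyubich and Milnor \cite{LM}. Deformations of multipliers, which we use for Theorem~C, were used for another purpose in \cite{BJ}.

We do not determine the exact growth of $1/\rho_n$ at which $C^1$ rigidity fails, nor whether $C^1$ is optimal in case (1). We also say nothing about parameter space. In particular, we do not settle whether the measure zero theorem of \cite{Sm3} holds for all unbounded combinatorics.

The paper is organized as follows. In Section~2 we extend $h$ to the complex plane and prove that it is asymptotically conformal. Section~3 contains the proof of the Key Lemma. Theorems~A and~B are proved in Section~4, and Theorem~C in Section~5.

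\section{The extended maps and their complex conjugacy}

In this section we collect the estimates which hold for every combinatorics. We fix $f$ and $\tilde f$ as in Theorem~A. The letters $c$ and $C$ denote positive constants which may depend on $f$ and $\tilde f$, but not on $n$.

\subsection{Cycles and complex bounds}
Put $P_n=Np_n$. The cycle $\K_n$ is obtained by pulling back the $n$-th renormalization interval $K_n(\cc_0)$ along the orbit of $\cc_0$. Its intervals are closed and have disjoint interiors. Exactly $N$ of them, the \emph{critical} ones, contain a critical point. The map $F$ sends each interval into the next and boundary points to boundary points. It is a diffeomorphism onto the next interval unless the interval is critical. The $a_n$ intervals of $\K_{n+1}$ in $K\in\K_n$ are called the \emph{children} of $K$.

We use the following standard facts \cite{Sm1,Sh}. The set $\Lambda$ is minimal. For large $n$, all periodic points in $\K_n$ are repelling and the preimages of the critical points are dense in $\K_n$. Each child is shorter than its parent by a definite factor.

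\begin{Theorem}\label{known}
There are $\mu>0$ and $\theta_0<1$ such that the following holds for large $n$.
\begin{enumerate}
\item The return map $F^{P_n}$ of $K_n(\cc_0)$ extends to a real-symmetric polynomial-like map $U\to V$ of degree $2^N$, with modulus at least $\mu$ and $\operatorname{diam}V\le C|K_n(\cc_0)|$. It is obtained by pulling back $V$ along the cycle. Thus each $K\in\K_n$ lies in a real-symmetric disk $W_K$, with $W_{K_n(\cc_0)}=U$, and $F$ maps each disk onto the next one, and the last onto $V$, conformally or as a double covering. The same holds for $\tilde F$.
\item The $n$-th renormalizations of $f$ and $\tilde f$ are hybrid equivalent. They differ by at most $C\theta_0^n$ on a neighborhood of definite size of their Julia sets.
\end{enumerate}
\end{Theorem}

Part (1) is due to Shen \cite{Sh}; see also \cite{CST}. The hybrid equivalence follows from the rigidity theorem of Kozlovski, Shen and van Strien \cite{KSS}. Exponential convergence in the Carath\'eodory metric of the hybrid leaves is proved in \cite[Section~5]{W}, following \cite{AL}. On compact sets, a power of that metric dominates the uniform distance \cite[Section~4]{AL}.

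By (1), $W_K$ contains the $c|K|$-neighborhood of $K$. By the Koebe theorem, the first entry of a non-critical $K\in\K_n$ into a critical interval has bounded distortion. Rescale the critical intervals to $[-1,1]$. With suitable orientations, the transition from one critical interval to the next becomes a unimodal map $\varphi_i$ with
\begin{equation}\label{transit}
\varphi_i(\pm1)=-1,\qquad \varphi_i(0)\ge0,\qquad |\varphi_i'(y)|\asymp|y|.
\end{equation}
In particular, for $s\le P_n$, the map $F^s$ between two intervals of $\K_n$ has bounded derivative after rescaling.

\subsection{Asymptotic conformality}
For an interval $S$, let $A_S$ be the affine map which agrees with $h$ on $\partial S$.

\begin{prop}\label{conformal}
There are $\theta<1$ and numbers $\eps_n=C\theta^n$ with the following property. For large $n$, $h$ extends near each $K\in\K_n$ to a real-symmetric homeomorphism $H$. These extensions conjugate $F$ to $\tilde F$ along the disks $W_K$, and
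\begin{equation}\label{Q}
|H(z)-A_S(z)|\le\eps_n|h(S)|
\end{equation}
for every interval $S\subset K$ and every $z\in\C$ with $\dist(z,S)\le|S|$.
\end{prop}

\begin{proof}
Let $m=\lfloor n/2\rfloor$. By Theorem~\ref{known}(2), the two $m$-th renormalizations have representatives with the same range and with smooth domains which are $O(\theta_0^m)$-close. So there is a real-symmetric $(1+O(\theta_0^m))$-quasiconformal map between the fundamental annuli which respects the dynamics on the boundary. Pull it back to the complements of the filled Julia sets. The resulting conjugacy and a real-symmetric hybrid conjugacy induce the same map on prime ends, since both conjugate the external maps and preserve the orientation of the real line. Hence they can be glued \cite{DH} to a $(1+O(\theta_0^m))$-quasiconformal conjugacy.

This conjugacy matches the critical values. It therefore lifts, with the same dilatation, to a conjugacy $H$ on all the disks of level $m$. On the intervals of $\K_m$ it is an order preserving conjugacy. Such a conjugacy is unique, because the preimages of the critical points are dense. We denote it by $h$.

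Suppose that $K\in\K_n$ lies in $K'\in\K_m$. Then $W_{K'}$ contains the disk of radius $R|K|$ about any point of $K$, where $R$ grows exponentially with $m$. In particular, the disks of level $n$ lie in those of level $m$. Normalize so that $S$ and $h(S)$ become $[0,1]$. Then $H$ is defined on the disk of radius $R$. Write it there as a univalent map composed with a quasiconformal map of $\C$ of the same dilatation, both fixing $0$ and $1$. On the disk of radius $3$, the quasiconformal factor is $O(\theta_0^m)$-close to the identity. The univalent factor is defined on a disk of radius $cR^{1/2}$, so by the Koebe theorem it is $O(R^{-1/2})$-close to the identity there. This proves \eqref{Q}.
\end{proof}

Let $S'\subset S\subset K\in\K_n$ be intervals. By \eqref{Q},
\begin{equation}\label{abs}
|h(S')|=e^{D(S)}\bigl(|S'|+O(\eps_n|S|)\bigr).
\end{equation}
Apply this to a sequence of intervals from $S$ to $S'$, each at least half as long as the preceding one. We get
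\begin{equation}\label{log}
|D(S')-D(S)|\le C\eps_n\Bigl(1+\log\frac{|S|}{|S'|}\Bigr).
\end{equation}

\subsection{Pullbacks}
A \emph{chain} is a sequence of open intervals $T_0,\dots,T_s$, each contained in an interval of $\K_n$, such that $T_j$ is a component of $F^{-1}(T_{j+1})$ in that interval. We call $T_0$ a \emph{pullback} of $T_s$. Its \emph{order} is the number of indices $j<s$ for which $T_j$ contains a critical point. An open interval $T\subset K\in\K_n$ is \emph{$\delta$-free} if $\dist(\Lambda\cap K,\partial T)\ge\delta|T|$.

\begin{Lemma}\label{pullback}
Given $\delta>0$ and $q\ge0$, there are $\delta'>0$ and $C$ such that the following holds for large $n$. Let $T$ be $\delta$-free, and let $T'$ be a pullback of $T$ by $F^s$ of order at most $q$.
\begin{enumerate}
\item $T'$ is $\delta'$-free.
\item $F^s$ is holomorphic on the $\delta'|T'|$-neighborhood of $T'$, with values within distance $|T|/2$ of $T$.
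\item If the order is zero, then $F^s:T'\to T$ has distortion at most $C$, and every interval $S\subset T'$ satisfies
\[
\bigl|\bigl(D(F^s(S))-D(T)\bigr)-\bigl(D(S)-D(T')\bigr)\bigr|\le C\eps_n .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Decrease $\delta$ so that $\delta<1/2$ and the complex $\delta|T|$-neighborhood $\Omega_s$ of $T$ lies in $W_K$. Pull it back along the chain to disks $\Omega_j\supset T_j$. Let $K^j\in\K_n$ contain $T_j$. We claim that $\Omega_j\cap\Lambda\cap K^j\subset T_j$. This holds for $j=s$. Assume it for $j+1$. Then either $F:\Omega_j\to\Omega_{j+1}$ is conformal, or it is a double covering whose critical value lies in $T_{j+1}$. In both cases $T_j$ is the whole real preimage of $T_{j+1}$ in $\Omega_j$, and the claim follows for $j$.

This argument also shows that $F^s:\Omega_0\to\Omega_s$ is proper of degree at most $2^q$. Hence $\Omega_0\setminus\overline{T'}$ has definite modulus, which gives (2). By the Cauchy estimate, $|DF^s|\le C|T|/|T'|$ on a definite neighborhood of $T'$. So a definite neighborhood of $\partial T'$ is mapped into the $\delta|T|$-neighborhood of $\partial T$, which gives (1).

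If the order is zero, the distortion bound is the Koebe theorem. Rescale $T$, $T'$, $h(T)$ and $h(T')$ to unit intervals. By \eqref{Q}, $H$ becomes $\eps_n$-close to the identity near both $T$ and $T'$. So the rescaled maps $F^s$ and $\tilde F^s$ are $C\eps_n$-close on a definite complex neighborhood, and hence in $C^2$ on the interval. Their derivatives are bounded away from zero. The average of the first derivative over $S$ and that of the second over $h(S)$ therefore have ratio $1+O(\eps_n)$. This is (3).
\end{proof}

\begin{Lemma}\label{sizes}
Let $n$ be large and $K\in\K_n$.
\begin{enumerate}
\item Every child of $K$ has length at least $C^{-a_n}|K|$. In particular, $\rho_n\ge C^{-a_n}$.
\item $\dist(\Lambda\cap K,\partial K)\ge c\rho_n^2|K|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $J$ be a critical child. One of its endpoints is a repelling fixed point of $F^{P_{n+1}}$. By \eqref{transit}, its multiplier is at most $C^{a_n}|J|/|K|$, so $|J|\ge C^{-a_n}|K|$. Any other child is mapped onto a critical one in fewer than $P_{n+1}$ steps, with rescaled derivative at most $C^{a_n+1}$.

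(2) By bounded distortion we may assume that $K$ is critical. We use the coordinates of \eqref{transit}. Let $\Phi$ be the return map of a critical interval. On the lap of $\Phi$ adjacent to $-1$ we have $\Phi(y)>y$ for $y\ne-1$, because all fixed points are repelling.

Suppose that a child $[u,w]$ satisfies $u\le-1+\eta$, with $\eta$ small. Then $u\neq-1$, since no child is fixed. The point $\Phi(u)\in(u,-1+C\eta]$ is an endpoint of a child, so it is not in $(u,w)$. Hence $w\le-1+C\eta$.

The rightmost child contains a critical value of some $\varphi_i$, so its length is at least $c\rho_n^2$. If it comes within $\eta$ of $1$, the preceding paragraph applies to the child which contains its image, and its length is at most $C\eta$. Thus $\Lambda$ lies to the left of $1-c\rho_n^2$ in every critical interval.

Finally, let $y$ be the leftmost point of $\Lambda\cap K$, and write $y=\Phi(y')$ with $y'\in\Lambda$. Since $y'\ge y$, the point $y'$ is not in the lap adjacent to $-1$. So its orbit visits the right half of a critical interval before reaching $y$. Considering the last such visit and using \eqref{transit}, we get $y\ge-1+c\rho_n^2$.
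\end{proof}

\section{Admissible intervals and central cascades}

In this section we prove the Key Lemma. If $a_n=2$, it follows from \eqref{log} and Lemma~\ref{sizes}(1). So we fix $\rho>0$ and a large $n$ with $\rho_n\ge\rho$ and $a_n>2$. We write $\eps=\eps_n$ and $K^0=K_n(\cc_0)$. From now on constants may depend on $\rho$.

\subsection{Background on real bounds}
Let $\alpha$ be the fixed point of $F^{P_n}$ in $K^0$ closest to $\cc_0$. The points $\pm\alpha$ cut $K^0$ into three open intervals. An \emph{admissible interval} is a pullback of one of these which meets $\Lambda$. The set $\{\pm\alpha\}\cup\partial K^0$ is invariant under $F^{P_n}$ and avoids the interiors of the children. Hence any two admissible intervals are nested or disjoint. Each is \emph{nice}, that is, the orbit of its boundary does not enter it. Each contains the interior of every interval of $\K_{n+1}$ that it meets.

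Let $B$ be admissible and $x\in\Lambda$. We write $R_B$ for the first entry map to $B$, and $\L_x(B)$ for the component of its domain containing $x$. This is an admissible interval and a pullback of $B$ of order at most $N$. We say that $B'$ is \emph{$\lambda$-well inside} $B$ if $B$ contains the $\lambda|B'|$-neighborhood of $B'$.

A \emph{central cascade} at a critical point $\cc$ is a sequence $Z_1\supset Z_2\supset\dots\ni\cc$ of admissible intervals with $Z_{i+1}=\L_\cc(Z_i)$, in which the return time of $\cc$ is constant. Either it continues forever, or it has a maximal length $L$, at which $R_{Z_{L-1}}(\cc)\notin Z_L$.

\begin{Theorem}\label{real}
The following statements hold, with constants independent of $n$.
\begin{enumerate}
\item There is $\lambda_0>0$ such that, if $x\in B\cap\Lambda$ and $R_B(x)\notin\L_x(B)$, then $\L_x(\L_x(B))$ is $\lambda_0$-well inside $\L_x(B)$.
\item For each $\lambda>0$ there is $\lambda'>0$ such that, if $B'$ is $\lambda$-well inside $B$, then $\L_{\cc_0}(B')$ is $\lambda'$-well inside $\L_{\cc_0}(B)$.
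\item For each $M$ there is $\xi$ such that, if $x\in B\cap\Lambda$ and $B'=\L_x(B)$ is $\xi$-well inside $B$, then $\L_{\cc_0}(B')$ is $M$-well inside $\L_{\cc_0}(B)$.
\item $\dist(\Lambda\cap K^0,\{\pm\alpha\})\ge c|K^0|$.
\item For each $\delta>0$ there are $b\in\mathbb N$ and $\eta>1$ with the following property. Let $Z_1\supset\dots\supset Z_L$ be a maximal central cascade, with $Z_2$ $\delta$-well inside $Z_1$ and $L>3b$. Put $G=R_{Z_1}|_{Z_2}$. Then there is $L'\in(L-b,L]$ such that all critical points of $G|_{Z_{b+1}}$ lie in $Z_{L'}$, and
\begin{align}
&|G(y)-y|\ge|Z_1|/b &&(y\in Z_{L'}),\label{move}\\
&\eta^{-1}\le\min(i,L-i)^2\,\frac{|Z_i\setminus Z_{i+1}|}{|Z_1|}\le\eta &&(1\le i<L).\label{yoccoz}
\end{align}
\end{enumerate}
\end{Theorem}

Here $B$ and $B'$ are admissible. Parts (1) and (2) are Theorems~A and~B of \cite{SV}. Parts (3), (4) and (5) are Proposition~4.1, Proposition~5.10, and Proposition~5.1 together with Theorem~5.4, of \cite{Sh}. They are restated in \cite[Lemmas~2.7, 2.3 and~2.2]{W}. The estimate \eqref{yoccoz} goes back to Yoccoz. Parts (4) and (5) require an upper bound for the ratios $|Z|/|\L_\cc(Z)|$, over admissible intervals $Z$ containing a critical point $\cc$. This holds here because $K_{n+1}(\cc)\subset\overline{\L_\cc(Z)}$ and $Z\subset K_n(\cc)$.

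To measure progress along a nest we use
\[
\sigma(B)=|\L_{\cc_0}(B)|/|K^0|\in[\rho,1].
\]
If an admissible interval $B'$ is contained in $B$, or is a pullback of $B$, then $\sigma(B')\le\sigma(B)$. By (2), there is $\kappa<1$ such that
\begin{equation}\label{progress}
\sigma(B')\le\kappa\,\sigma(B)\quad\text{if $B'$ is $\min(\lambda_0,1)$-well inside $B$.}
\end{equation}

\subsection{Good intervals}
We call an interval \emph{$\delta$-good} if it is admissible and $\delta$-free. Let $x\in\Lambda$, and let $B$ be an admissible interval containing $x$, or $B=K_n(x)$. Put
\[
\osc(x,B)=\sup\bigl\{|D(S)-D(B)|:\ S\text{ an interval},\ K_{n+1}(x)\subset S\subset\overline B\bigr\}.
\]
The Key Lemma states that $\osc(x,K_n(x))\le C\eps$.

We shall use two observations. First, suppose that $x\in B'\subset B$ and $\dist(x,\partial B')\ge c|B|$. An interval containing $x$ is either contained in $\overline{B'}$ or has length at least $c|B|$. So by \eqref{log},
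\begin{equation}\label{shrink}
\osc(x,B)\le\osc(x,B')+C\eps .
\end{equation}
Second, suppose that $B'\ni x$ is a pullback of order zero, by $F^s$, of a $\delta$-good interval $B$. Then $F^s$ maps $K_{n+1}(x)$ onto $K_{n+1}(F^s(x))$. So by Lemma~\ref{pullback}(3),
\begin{equation}\label{transfer}
\osc(x,B')\le\osc(F^s(x),B)+C(\delta)\eps .
\end{equation}

\begin{Lemma}\label{step}
For each $\delta>0$ there are $\delta'>0$ and $C$ with the following property. If $B$ is $\delta$-good and $x\in B\cap\Lambda$, then $B'=\L_x(B)$ is $\delta'$-good, $|B'|\ge\delta'|B|$, and $\osc(x,B)\le\osc(x,B')+C\eps$.
\end{Lemma}

\begin{proof}
The first assertion is Lemma~\ref{pullback}(1). Let $\xi$ be given by Theorem~\ref{real}(3) for $M=1/\rho$. Since $\dist(x,\partial B)\ge\delta|B|$, the inequality $|B'|\le\delta|B|/(1+\xi)$ would make $B'$ $\xi$-well inside $B$. That would give $\sigma(B')<\rho$, which is impossible. So $|B'|\ge c|B|$, and \eqref{shrink} applies.
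\end{proof}

\subsection{Distortion in a saddle-node cascade}
Consider a maximal cascade as in Theorem~\ref{real}(5), and assume that $Z_1$ is $\delta$-good. Place $\cc$ at the origin and write $Z_i=(-e_i,e_i)$. The map $G$ is even, and it is monotone on each component of $Z_{b+1}\setminus Z_{L'}$. Reversing the orientation if necessary, we may assume that $G(\pm e_{i+1})=e_i$ for $b\le i<L'$. Put $E_i=(e_{i+1},e_i)$. Then $G$ maps each of $\pm E_{i+1}$ diffeomorphically onto $E_i$ for $b\le i\le L'-2$. Since $h$ commutes with the reflection, $D(-E_i)=D(E_i)$.

\begin{Lemma}\label{gate}
We have $|D(E_i)-D(Z_1)|\le C(\delta)\eps$ for $b\le i<L'$.
\end{Lemma}

\begin{proof}
Rescale $Z_1$ and $h(Z_1)$ to $(-1,1)$. By Lemma~\ref{pullback}(2), $G$ is holomorphic and bounded on a definite neighborhood of $\overline{Z_2}$. By \eqref{Q}, the corresponding map $\tilde G$ is $C\eps$-close to $G$ in $C^3$ on a smaller definite neighborhood. The points $\tilde e_i=h(e_i)$ satisfy $|\tilde e_i-e_i|\le C\eps$. Put
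\[
d_i=e_i-e_{i+1},\qquad \tilde d_i=\tilde e_i-\tilde e_{i+1},\qquad u_i=\log(\tilde d_i/d_i)=D(E_i)-D(Z_1).
\]

We claim that there are $k>b+2$ and $\gamma>0$, independent of the cascade, such that $G''\ge\gamma$ on $E_i$ for $k\le i\le L-k$. Otherwise there is a sequence of cascades, with $k\to\infty$, and of points $y$ in such intervals $E_i$ with $G''(y)\le1/k$. Pass to a subsequence along which $G\to G_\infty$ and $e_i\to e_i^\infty$ for each fixed $i$. By \eqref{yoccoz}, the points $e_i^\infty$ decrease to a point $z$, and
\[
e_i^\infty-z\asymp i^{-1},\qquad G_\infty(e_{i+1}^\infty)-e_{i+1}^\infty\asymp i^{-2}.
\]
Hence $G_\infty(z)=z$, $G_\infty'(z)=1$ and $G_\infty''(z)>0$. By \eqref{yoccoz} again, the intervals $E_i$ with $l\le i\le L-l$ have total length $O(1/l)$. So $y\to z$, which is a contradiction. The claim follows.

If $\min(i,L-i)\le k$, then $d_i\ge c$, and $|u_i|\le C\eps$ by \eqref{log}. Now let $k<i<L-k$. In terms of divided differences,
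\[
r_i:=\frac{d_i}{d_{i+1}}=G[e_{i+2},e_{i+1}],\qquad
r_{i-1}-r_i=(d_i+d_{i+1})\,G[e_{i+2},e_{i+1},e_i].
\]
Dividing the second identity by $r_i$, we obtain
\begin{equation}\label{liouville}
\frac{d_{i-1}d_{i+1}}{d_i^2}=1+d_iw_i,\qquad
w_i=\frac{1+r_i}{r_i^2}\,G[e_{i+2},e_{i+1},e_i].
\end{equation}
The same identity holds for $\tilde G$, with a coefficient $\tilde w_i$. We have $r_i\asymp1$ by \eqref{yoccoz}, and $G[e_{i+2},e_{i+1},e_i]\ge\gamma/2$ by the claim. A divided difference is an average of a derivative over convex combinations of the nodes. Hence $w_i>0$ and $\tilde w_i/w_i=1+O(\eps)$, uniformly in $i$ and $L$.

By \eqref{liouville},
\[
u_{i-1}-2u_i+u_{i+1}=\log\frac{1+\tilde d_i\tilde w_i}{1+d_iw_i}.
\]
If $u$ attains its maximum at such an index $i$, the left side is at most zero. Then $\tilde d_i\tilde w_i\le d_iw_i$, so $u_i\le\log(w_i/\tilde w_i)\le C\eps$. In the same way, $u_i\ge-C\eps$ at a minimum.
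\end{proof}

\begin{Lemma}\label{tiles}
Let $b<i<L'$, and let $S\subset\overline{Z_1}$ be an interval which meets $\pm E_i$ and has length at least $c|E_i|$. Then $|D(S)-D(Z_1)|\le C\eps$, where $C$ depends on $c$ and $\delta$.
\end{Lemma}

\begin{proof}
If $S\not\subset\overline{Z_b}$, then $|S|\ge|E_b|$, which is comparable to $|Z_1|$, and we use \eqref{log}. Otherwise, tile $Z_b$ by the intervals $\pm E_l$, for $b\le l<L'$, and by $Z_{L'}$. We have $|Z_{L'}|\ge\rho|Z_1|$, and by \eqref{yoccoz} adjacent tiles have comparable lengths. Hence the tiles which meet $S$ have total length at most $C|S|$. By Lemma~\ref{gate} and \eqref{log}, each tile $E$ satisfies $D(E)=D(Z_1)+O(\eps)$. Applying \eqref{abs} to $S\cap E\subset E$ and summing over the tiles, we get $|h(S)|=e^{D(Z_1)}|S|(1+O(\eps))$.
\end{proof}

\subsection{Proof of the Key Lemma}
In the next lemma it is essential that $\kappa$, the constant in \eqref{progress}, does not depend on $\delta$.

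\begin{Lemma}\label{round}
For each $\delta>0$ there are $\delta'>0$ and $C$ with the following property. Let $B$ be $\delta$-good and $x\in B\cap\Lambda$. Then either $\osc(x,B)\le C\eps$, or there are a $\delta'$-good interval $B'$ and a point $x'\in B'\cap\Lambda$ with
\[
\osc(x,B)\le\osc(x',B')+C\eps,\qquad \sigma(B')\le\kappa\,\sigma(B).
\]
\end{Lemma}

\begin{proof}
Put $B_1=B$ and $B_{i+1}=\L_x(B_i)$. By Lemma~\ref{step}, $B_i$ is $\delta_i$-good and
\begin{equation}\label{down}
\osc(x,B)\le\osc(x,B_i)+C_i\eps,
\end{equation}
where $\delta_i$ and $C_i$ depend only on $\delta$ and $i$. Let $s$ be the return time of $x$ to $B$. Let $t\le\infty$ be the first index with $R_{B_t}(x)\notin B_{t+1}$. For $i\le t$, the interval $B_{i+1}$ is a pullback of $B_i$ by $F^s$. Let $X_i\subset\{0,\dots,s-1\}$ be the set of times at which this chain contains a critical point. The sets $X_i$ decrease, and $X_1$ has at most $N$ elements.

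Define $m_0=1$ and $m_{r+1}=m_r+T_r$ for $0\le r\le N$. Here $T_r$ is a large integer depending only on $\delta_{m_r}$; the conditions on it appear in Steps~1 and~4. If $t\le m_{N+1}$, we take $x'=x$ and $B'=B_{t+2}$, and conclude by \eqref{down}, Theorem~\ref{real}(1) and \eqref{progress}. Otherwise there is $r$ such that, with $m=m_r$ and $T=T_r$, the set $X_i$ is constant for $m\le i\le m+T$.

\smallskip
\noindent\textbf{Step 1. The set $X_m$ is not empty.}
Suppose that it is empty. Then $F^s:B_{m+1}\to B_m$ is a diffeomorphism. The set $B_m\setminus B_{m+1}$ meets $\Lambda$, since otherwise $F^s$ would be a monotone self-map of the compact set $\Lambda\cap B_m$ and would have a periodic point there. Thus $|B_m\setminus B_{m+1}|\ge\delta_m|B_m|$.

For $l\le T$, the interval $B_{m+l}$ is a pullback of $B_m$ of order zero. By Lemma~\ref{pullback}, these intervals are uniformly free and $|B_{m+l+1}|\le(1-c)|B_{m+l}|$, with constants depending only on $\delta_m$. They all contain $x$. So there is $l_0$, depending only on $\delta_m$, such that $B_{m+l+l_0}$ is $1$-well inside $B_{m+l}$ whenever $l+l_0\le T$. For large $T$, \eqref{progress} now contradicts $\sigma\ge\rho$.

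\smallskip
\noindent\textbf{Step 2. Passing to a critical point.}
Let $j=\min X_m$, and let $\cc$ be the critical point met at time $j$. For $1\le i\le T+1$ put $Z_i=F^j(B_{m+i})$, and put $y=F^j(x)$. The map $F^j$ is a diffeomorphism from $B_{m+i}$ onto $Z_i$. Each $Z_i$ is admissible and contains both $\cc$ and $y$. Moreover $Z_{i+1}$ is a pullback of $Z_i$ by $F^s$. The first $s$ intervals of the chain from $B_{m+1}$ to $B_m$ are pairwise disjoint, so $s$ is the first return time of $\cc$ to $Z_1$. Thus the $Z_i$ form a central cascade at $\cc$. We continue it as far as possible, and write $G=F^s|_{Z_2}$.

The interval $Z_1$ is a pullback of $B_m$ of order at most $N$. So it is $\delta^*$-good, with $\delta^*$ depending only on $\delta_m$, and $\sigma(Z_1)\le\sigma(B)$. By \eqref{down} and \eqref{transfer},
\[
\osc(x,B)\le\osc(y,Z_1)+C\eps .
\]
It remains to prove the conclusion for the pair $(y,Z_1)$.

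\smallskip
\noindent\textbf{Step 3. Infinite cascades.}
Suppose that the cascade does not end. Then $\bigcap\overline{Z_i}$ is a periodic interval of period $s$. It contains $K_{n+1}(\cc)$, and its cycle contains $\Lambda$.

We have $s>P_n$. Indeed, if $s=P_n$, then $\Lambda\cap K_n(\cc)\subset Z_1$. Mapping forward, $\Lambda\cap K^0$ lies in one of the three initial intervals, hence in the one between $\alpha$ and $-\alpha$. But the convex hull of $\Lambda\cap K^0$ contains a fixed point of $F^{P_n}$, contrary to the choice of $\alpha$.

By the definition of renormalization it follows that $s\ge P_{n+1}$. So $K_{n+1}(\cc)$ is the only interval of $\K_{n+1}$ which meets $Z_1$. Hence $|K_{n+1}(y)|\ge\rho|Z_1|$, and $\osc(y,Z_1)\le C\eps$ by \eqref{log}.

\smallskip
\noindent\textbf{Step 4. Finite cascades.}
Now let the cascade have maximal length $L\ge T+1$. We first show that $Z_1\setminus Z_2$ meets $\Lambda$. Suppose that $\Lambda\cap Z_1\subset Z_i$ for some $i\ge2$. Take successive full preimages of $Z_i$ in the chain from $Z_2$ to $Z_1$. Each of them contains all the points of $\Lambda$ in the corresponding interval of the chain. Each is connected, because the critical values belong to $\Lambda$. The last one is therefore $Z_{i+1}$, and $\Lambda\cap Z_1\subset Z_{i+1}$. So if $\Lambda\cap Z_1\subset Z_2$, the cascade would be infinite.

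Since $Z_1$ is $\delta^*$-free and both intervals are symmetric, $Z_2$ is $\delta^*$-well inside $Z_1$. Let $b$ be given by Theorem~\ref{real}(5) for $\delta^*$. We require $T>3b$, and use the notation of Section~3.3. By Lemma~\ref{step}, $Z_b$ and $Z_{b+1}$ are uniformly good, so $E_b$ is uniformly free. Each of $\pm E_i$, for $b<i<L'$, is a pullback of $E_b$ of order zero. By Lemma~\ref{pullback}, these intervals are uniformly free, and $G^{i-b}:\pm E_i\to E_b$ has bounded distortion. Recall that $y\in Z_{T+1}$. There are two cases.

\smallskip
\noindent\textbf{Case 1: $y\in Z_{L'}$.}
By \eqref{yoccoz}, $|E_{L'-1}|\ge c|Z_1|$. The endpoints of $Z_{L'}$ are endpoints of $\pm E_{L'-1}$, so $Z_{L'}$ is uniformly good. Since $|Z_{L'}|\ge\rho|Z_1|$, \eqref{shrink} gives $\osc(y,Z_1)\le\osc(y,Z_{L'})+C\eps$.

Put $Y_0=Z_{L'-1}$ and $Y_{l+1}=\L_y(Y_l)$, so that $Y_1=Z_{L'}$. If $R_{Y_i}(y)\in Y_{i+1}$ for all $i<l$, then $y,G(y),\dots,G^l(y)$ all lie in $Z_{L'}$. By \eqref{move}, $G$ moves the points of $Z_{L'}$ in one direction by at least $|Z_1|/b$. So there is $l\le b$ with $R_{Y_l}(y)\notin Y_{l+1}$. We take $x'=y$ and $B'=Y_{l+2}$. The conclusion follows from Lemma~\ref{step}, Theorem~\ref{real}(1) and \eqref{progress}.

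\smallskip
\noindent\textbf{Case 2: $y\in\pm E_i$ with $b<i<L'$.}
Let $y_0=G^{i-b}(y)\in E_b$ and $Y_0=\L_{y_0}(Z_b)$. Since $Z_{b+1}$ is a different return domain of $Z_b$, we have $Y_0\subset E_b$. By Lemma~\ref{step}, $Y_0$ is uniformly good and $|Y_0|\ge c|E_b|$. Let $Y\subset\pm E_i$ be its pullback by $G^{i-b}$ which contains $y$. This pullback has order zero, so $Y$ is uniformly good and $|Y|\ge c|E_i|$.

An interval which contains $y$ and is not contained in $\overline Y$ has length at least $c|E_i|$. Applying Lemma~\ref{tiles} to such intervals and to $Y$ itself, we get
\[
\osc(y,Z_1)\le\osc(y,Y)+C\eps .
\]
We take $x'=y$ and $B'=\L_y(Y)$. By Lemma~\ref{step}, it only remains to estimate $\sigma(B')$. We have $\L_y(Z_{i-1})=Z_i$ and $R_{Z_{i-1}}(y)=G(y)\notin Z_i$. By Theorem~\ref{real}(1), $\L_y(Z_i)$ is $\lambda_0$-well inside $Z_i$. Since $Y\subset Z_i$, we have $B'\subset\L_y(Z_i)$. Thus $\sigma(B')\le\kappa\,\sigma(Z_i)\le\kappa\,\sigma(B)$.
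\end{proof}

\begin{proof}[Proof of the Key Lemma]
Let $x\in\Lambda$ and $K=K_n(x)$. By Theorem~\ref{real}(4) and Lemma~\ref{sizes}(2), the set $\Lambda\cap K^0$ is at distance at least $c|K^0|$ from $\{\pm\alpha\}\cup\partial K^0$. Let $s<P_n$ be such that $F^s(K)\subset K^0$. Let $B\ni x$ be the pullback by $F^s$ of one of the three initial intervals. It has order at most $N$, so it is $\delta$-good with $\delta$ independent of $n$. The rescaled derivative of $F^s$ is bounded, so $\dist(x,\partial B)\ge c|K|$. By \eqref{shrink},
\[
\osc(x,K)\le\osc(x,B)+C\eps .
\]
Now apply Lemma~\ref{round} repeatedly. Since $\rho\le\sigma\le1$, its second alternative occurs at most $\log\rho/\log\kappa$ times. All the constants are therefore produced by a recursion of bounded length, and $\osc(x,K)\le C\eps$.
\end{proof}

\section{Regularity of the conjugacy}

In this section we deduce Theorems~B and~A. By Lemma~\ref{sizes}(2), for large $n$ the sets $\Lambda\cap K$, $K\in\K_n$, are pairwise disjoint. Thus any two sufficiently close points of $\Lambda$ lie in the same interval of $\K_n$.

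\begin{proof}[Proof of Theorem~B]
Fix a large $n$. If $x,y\in\Lambda$ are distinct points of $K\in\K_n$, then by \eqref{log},
\[
|D([x,y])|\le|D(K)|+C\eps_n\Bigl(1+\log\frac{|K|}{|x-y|}\Bigr).
\]
Hence there is $C_n$ such that, for all $x,y$ in the attractor,
\[
C_n^{-1}|x-y|^{1+C\eps_n}\le|h(x)-h(y)|\le C_n|x-y|^{1-C\eps_n}.
\]
Since $\eps_n\to0$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $n$ be large. Let $x,y\in\Lambda$ lie in different children of $K\in\K_n$, and let $S$ be the convex hull of $K_{n+1}(x)\cup\{y\}$. By Lemma~\ref{sizes}(2) at level $n+1$,
\begin{equation}\label{sep}
|x-y|\ge c\rho_{n+1}^2|S|.
\end{equation}
In case (1), apply the Key Lemma to $K_{n+1}(x)$ and to $S$, and then apply \eqref{log} to $[x,y]\subset S$. In case (2), use \eqref{log} and Lemma~\ref{sizes}(1) instead. We obtain
\begin{equation}\label{tau}
|D(K_{n+1}(x))-D(K)|+|D([x,y])-D(K)|\le\tau_n,
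\end{equation}
where $\tau_n=C\theta^n$ in case (1) and $\tau_n=C\theta^n(a_n+a_{n+1})$ in case (2). In both cases $\sum\tau_n<\infty$.

By \eqref{tau}, the locally constant functions $x\mapsto D(K_n(x))$ converge uniformly on $\Lambda$ to a continuous function $\phi$. For $x$ and $y$ as above,
\begin{equation}\label{whitney}
\Bigl|\log\frac{h(y)-h(x)}{y-x}-\phi(x)\Bigr|\le2\sum_{k\ge n}\tau_k .
\end{equation}
The level $n$ at which $x$ and $y$ are separated tends to infinity uniformly as $|x-y|\to0$. So the difference quotient of $h$ extends continuously to the diagonal, with the positive value $e^\phi$. By the Whitney extension theorem, the increasing map $h$ extends from the attractor to a $C^1$ diffeomorphism of $\I$.

Finally, suppose that $a_0+\dots+a_n=O(n)$. Then the right side of \eqref{whitney} is $O(n\theta^n)$. By Lemma~\ref{sizes}(1) and \eqref{sep}, $|x-y|\ge e^{-Cn}$. So the right side of \eqref{whitney} is $O(|x-y|^\alpha)$ for some $\alpha>0$. Exchanging $x$ and $y$ shows that $\phi$ is $\alpha$-H\"older, and the Whitney theorem gives a $C^{1+\alpha}$ extension.
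\end{proof}

\section{Conjugacies which are not bi-Lipschitz}

In this section we prove Theorem~C. The idea is to make the attractor pass very close to a periodic orbit whose multiplier is not preserved by the conjugacy.

For each $\omega\in\Sigma^{\mathbb N}$ there is a unique composition $Q_\omega$ of $N$ real quadratic polynomials which is of type $N$ and has combinatorics $\omega$, and it depends continuously on $\omega$. See \cite{Sm2,KSS} and \cite[Section~3]{W}. These polynomials form a bounded family of degree $d=2^N$.

\subsection{A family of deformations}
Let $\mathcal B$ be the open unit ball in the space of even real-symmetric Beltrami coefficients on the annulus $\{2<|w|<2^d\}$. Extend $\nu\in\mathcal B$ to $\{1<|w|<2^d\}$ so that it is invariant under $w\mapsto w^d$.

Let $Q$ belong to the closure of the family $\{Q_\omega\}$. Transfer $\nu$ to the basin of infinity of $Q$ by the real-symmetric B\"ottcher coordinate, and extend it by zero. Let $H_{Q,\nu}$ be the odd real-symmetric quasiconformal map with this coefficient which fixes $\pm1$. Then
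\[
g_{Q,\nu}=H_{Q,\nu}\circ Q\circ H_{Q,\nu}^{-1}
\]
is holomorphic near $\I$. Pulling the coefficient back by the quadratic factors of $Q$ shows that $g_{Q,\nu}$ is of type $N$. If $Q=Q_\omega$, it has combinatorics $\omega$, and $H_{Q,\nu}$ restricts to the conjugacy between the attractors.

Suppose that $Q\to Q_*$ and that the filled Julia set of $Q_*$ has zero area. Then the coefficients converge in measure, so $H_{Q,\nu}\to H_{Q_*,\nu}$ locally uniformly.

\begin{Lemma}\label{limit}
For each finite word $v$ in $\Sigma$, there is a limit $Q_v$ of polynomials $Q_\omega$, with $\omega$ beginning with $v$, such that all critical orbits of $Q_v$ land on one repelling cycle.
\end{Lemma}

\begin{proof}
Let $n$ be the length of $v$. Choose infinitely renormalizable quadratic maps $q_k$ of $\I$ which converge to $1-2x^2$ and whose renormalization periods are all prime to $N$. The composition of $N$ copies of $q_k$ is infinitely renormalizable as a map of type $N$. Let $\omega_k$ be $v$ followed by its combinatorics. Pass to a subsequence such that $Q_{\omega_k}\to Q_v$.

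The cycles $\K_n$ converge to a cycle of intervals for $Q_v$. They do not degenerate, by the multiplier estimate in the proof of Lemma~\ref{sizes}(1). Let $\Phi$ be the return map of $Q_v$ to the interval of this cycle containing $\cc_0$, and let $\beta$ be its fixed endpoint. Orient the interval so that $\beta$ is on the left. Passing to the limit, we see that $\Phi(y)\ge y$ on the lap adjacent to $\beta$. By the choice of $q_k$, every critical orbit eventually stays in this lap.

If such an orbit did not land on $\beta$, it would increase to a fixed point $z\ne\beta$ in the lap. This point is not attracting, since attracting cycles persist. So $\Phi'(z)=1$ and $\Phi'(\beta)\ge1$, and by the mean value theorem $\Phi'=1$ at some point between them. This contradicts the minimum principle for maps with negative Schwarzian derivative. Hence every critical orbit lands on the cycle of $\beta$. That cycle contains no critical point, so it is repelling.
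\end{proof}

In particular, the filled Julia set of $Q_v$ has zero area. Let $\lambda_v(\nu)$ be the multiplier of the corresponding cycle of $g_{Q_v,\nu}$. This is a real-analytic function on $\mathcal B$.

\begin{Lemma}\label{nonconstant}
The function $|\lambda_v|$ is not constant.
\end{Lemma}

\begin{proof}
Write $Q=Q_v$. Choose an even real polynomial $\chi$ which vanishes on the finite postcritical set of $Q$, and whose derivative vanishes at all but exactly one of the points of the cycle. This is possible because the cycle contains neither $0$ nor a pair of opposite points. Put
\[
Q^t=Q+t\,(Q')^2\chi .
\]
For small real $t$, the map $Q^t$ has a polynomial-like restriction of degree $d$ whose range is bounded by the equipotential $|w|=2^d$ of $Q$. This restriction has the same critical points, local degrees and critical orbits as $Q$. The modulus of the multiplier of the cycle changes with $t$.

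By the pullback argument, $Q$ and $Q^t$ are conjugate on their polynomial-like domains by an odd real-symmetric quasiconformal map which is conformal outside that equipotential. Its coefficient is invariant, and the filled Julia set has zero area. So, up to an affine map, it equals $H_{Q,\nu}$ for some $\nu\in\mathcal B$. Thus $|\lambda_v(\nu)|\ne|\lambda_v(0)|$.
\end{proof}

\subsection{Proof of Theorem C}
There are countably many words $v$. By Lemma~\ref{nonconstant} and the Baire theorem, we can fix $\nu\in\mathcal B$ with $|\lambda_v(\nu)|\ne|\lambda_v(0)|$ for all of them. For $M\in\mathbb N$, let $\mathcal U_M$ be the interior of the set of $\omega$ for which $H_{Q_\omega,\nu}$ is not $M$-bi-Lipschitz on the attractor of $Q_\omega$. It suffices to show that each $\mathcal U_M$ is dense.

Fix a word $v$, and let $\beta$ be a point of the cycle in Lemma~\ref{limit}, of period $p$. Fix a small neighborhood $O$ of $\beta$. Let $Q=Q_\omega$ be close to $Q_v$, and put $H=H_{Q,\nu}$. The attractor of $Q$ contains a point $y$ close to $\beta$. This point is not periodic, so its orbit under $Q^p$ leaves $O$ at some first time $m$. Moreover $m\to\infty$ as $Q\to Q_v$.

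Let $\lambda$ and $\tilde\lambda$ be the multipliers of the continued cycle for $Q$ and for $g_{Q,\nu}$. As $Q\to Q_v$ we have $H\to H_{Q_v,\nu}$, and therefore $\lambda\to\lambda_v(0)$ and $\tilde\lambda\to\lambda_v(\nu)$. By the Koenigs linearization theorem, with constants uniform for $Q$ near $Q_v$,
\[
|Q^p(y)-y|\asymp|\lambda|^{-m},\qquad |H(Q^p(y))-H(y)|\asymp|\tilde\lambda|^{-m}.
\]
The ratio of these two quantities tends to $0$ or to $\infty$. Both $y$ and $Q^p(y)$ lie in the attractor. So $H$ is not $M$-bi-Lipschitz there whenever $Q_\omega$ lies in a sufficiently small neighborhood of $Q_v$.

By Lemma~\ref{limit} and the continuity of $\omega\mapsto Q_\omega$, this happens on a non-empty open set of sequences beginning with $v$. Hence $\mathcal U_M$ is dense. For $\omega\in\bigcap_M\mathcal U_M$, the maps $Q_\omega$ and $g_{Q_\omega,\nu}$ have the required property.
\qed

\end{document}
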